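\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sz}{\mathrm{SL}_2(\bZ)}
\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\avT}{\frac1T\int_T^{2T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of the universality of\\ Selberg zeta functions for arithmetic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

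\begin{abstract}
Voronin's universality theorem was carried over to the Selberg zeta function of the modular group by Drungilas, Garunk\v{s}tis and Ka\v{c}\.{e}nas. Hashimoto (2023) proved it in the strip $5/6<\Re s<1$ for every subgroup of finite index in the modular group or in a co-compact quaternion group. We give a short proof of Hashimoto's theorem. The approximation step, which has so far rested on the prime geodesic theorem in short intervals, is deduced from the zero at $s=1$ by Liouville's theorem. No prime geodesic theorem and no class numbers are needed. The same argument gives joint universality, under a corrected form of Hashimoto's condition on traces.
\end{abstract}

\section{Introduction}

\subsection{Universality}

To the left of its half-plane of absolute convergence, a zeta function can imitate almost any analytic function. Bohr and Courant \cite{BC} found that the values of the Riemann zeta function $\zeta(s)$ are dense on each vertical line in $\frac12<\Re s<1$, and Voronin discovered that values can be replaced by functions.

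For a compact set $K\subset\bC$, let $A(K)$ be the space of continuous functions on $K$ that are holomorphic in its interior, with the maximum norm $\|\cdot\|$. Write $\mu$ for Lebesgue measure. A function $F$ is \emph{universal} in a vertical strip if
\[
\liminf_{T\to\infty}\frac1T\,\mu\{\tau\in[0,T] : \|F(\cdot+i\tau)-f\|<\eps\}>0
\]
for every compact $K$ in the strip with connected complement, every zero-free $f\in A(K)$ and every $\eps>0$.

\begin{thm}[Voronin \cite{Vo}, 1975; in this form Bagchi \cite{Ba}]
The function $\zeta(s)$ is universal in $\frac12<\Re s<1$.
\end{thm}

\subsection{Universality of Selberg zeta functions}

Let $\Gamma\subset\mathrm{SL}_2(\bR)$ be a discrete group acting on the upper half-plane $H$ with finite covolume. Only the action matters, so we assume $-1\in\Gamma$ and represent hyperbolic classes by matrices of trace greater than $2$. The norm $N(\gamma)>1$ of such a matrix is given by $\tr\gamma=N(\gamma)^{1/2}+N(\gamma)^{-1/2}$. With $\Prim(\Gamma)$ the set of primitive hyperbolic classes, the Selberg zeta function is
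\[
Z_\Gamma(s)=\prod_{\gamma\in\Prim(\Gamma)}\prod_{k\ge0}\bigl(1-N(\gamma)^{-s-k}\bigr).
\]
We use two of its classical properties (see \cite{He} and \cite[Chapter 3]{Fi}).
\begin{itemize}
\item[(Z1)] The product converges absolutely for $\Re s>1$, and continues to a quotient of two entire functions of order at most $2$.
\item[(Z2)] In $\Re s>\frac12$ it has no poles and finitely many zeros. These zeros are real, and the largest is $s=1$.
\end{itemize}

\begin{thm}[Drungilas--Garunk\v{s}tis--Ka\v{c}\.{e}nas \cite{DGK}, 2013]
If the prime geodesic theorem for $\sz$ holds with error $O(x^{\theta+\eps})$ for all $\eps>0$, where $\frac12<\theta<1$, then $Z_{\sz}$ is universal in $\frac{1+\theta}2<\Re s<1$.
\end{thm}

The exponent $\theta=\frac{25}{36}$ of \cite{SY} gives the strip $\frac{61}{72}<\Re s<1$. In the same strip, Mishou \cite{Mi} proved joint universality for principal congruence subgroups of coprime levels. Hashimoto \cite{H2} then enlarged both the strip and the class of groups.

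\subsection{Main results}

Let $a,b$ be coprime square-free positive integers such that the matrices
\begin{equation}\label{quat}
\begin{pmatrix} q_0+q_1\sqrt a&q_2\sqrt b+q_3\sqrt{ab}\\ q_2\sqrt b-q_3\sqrt{ab}&q_0-q_1\sqrt a\end{pmatrix},
\qquad q_0,\dots,q_3\in\bQ,
\end{equation}
form a division algebra. The elements of determinant $1$ in a maximal order $\cO$ of this algebra form a co-compact group $\Gamma_\cO$. Our aim is a simpler proof of the main theorem of \cite{H2}.

\begin{thm}[Hashimoto {\cite[Theorem 1.4]{H2}}, 2023]\label{main}
Let $\Gamma$ be any subgroup of finite index in $\sz$ or in $\Gamma_\cO$. Then $Z_\Gamma$ is universal in $\frac56<\Re s<1$.
\end{thm}

The proof in \cite{H2} imports an approximation theorem from \cite{DGK}. Its hypothesis, the packing condition, is a lower bound for the number of closed geodesics with length in $[x,x+c/x^2]$, and is verified by the prime geodesic theorem with an error term. The later criteria for general Dirichlet series in \cite{BK} assume the same condition. For the Selberg class, Pa\'nkowski \cite{Pa} has recently managed with intervals of fixed length, using the prime number theorem, the Phragm\'en--Lindel\"of principle and Bernstein's inequality.

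Our main point is that no such lower bound is needed: \emph{the zero of $Z_\Gamma$ at $s=1$ already forces the approximation}. This is Proposition \ref{dense}, which we have not seen elsewhere. We also dispense with the two results that \cite{H2} imports from \cite{H1}. The explicit formula is replaced by an estimate on average, read off from the Hadamard product, and the bound for multiplicities is obtained by counting matrices. The whole proof occupies \S\S2--4. Besides (Z1) and (Z2), it uses only textbook results, chiefly the theorems of Hahn--Banach, Mergelyan, Hadamard and Kronecker--Weyl.

Several ideas are taken from earlier work. The general plan, including duality and random phases, is that of Voronin and Bagchi. The use of independent quadratic units follows \cite{DGK,H2}; see also \cite{Ru}. Combining the multiplicity bound with a truncation at norm $T^3$, which produces the number $\frac56$, is Hashimoto's idea. The matrix count is of the kind used by Sarnak and Xue \cite{SX}.

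The proof extends to several groups at once. Put $\Tr\Gamma=\{\tr\gamma:\gamma\in\Gamma,\ \tr\gamma>2\}$.

\begin{thm}\label{joint}
Let $\Gamma_1,\dots,\Gamma_r$ have finite index in $\sz$. Suppose that there are an integer $q\ge1$ and traces $t_j\in\Tr\Gamma_j$ such that
\begin{equation}\label{cond}
n\not\equiv\pm t_j\pmod q\qquad\text{whenever } n\in\Tr\Gamma_i \text{ and } i<j.
\end{equation}
For each $j$, let $K_j\subset\{\frac56<\Re s<1\}$ be compact with connected complement, and let $f_j\in A(K_j)$ be zero-free. Then for every $\eps>0$,
\[
\liminf_{T\to\infty}\frac1T\,\mu\Bigl\{\tau\in[0,T]:\max_j\max_{s\in K_j}|Z_{\Gamma_j}(s+i\tau)-f_j(s)|<\eps\Bigr\}>0.
\]
\end{thm}

This conclusion is stated in \cite[Theorem 1.5]{H2} for congruence subgroups, with $n\ne t_j$ in place of $n\not\equiv\pm t_j$. The two hypotheses agree when each trace set consists of the integers $n\ge3$ in certain classes $\pm t \bmod q$. That is so in Mishou's theorem and in all the examples of \cite{H2}. In general the weaker hypothesis does not suffice, as we show in \S\ref{example}.

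\section{General Dirichlet series}

In this section $\lambda_n>0$ and $a_n\in\bC$ are arbitrary, and $u_n(s)=a_ne^{-\lambda_ns}$.

\begin{prop}\label{dense}
Suppose that $L=\sum_n u_n$ converges absolutely for $\Re s>1$, and that $L'$ continues meromorphically to $\Re s>\frac12$ with finitely many poles, all real and simple, one of them at $s=1$. Let $K\subset\{\frac12<\Re s<1\}$ be compact with connected complement, and let $P$ be a set of indices with $\sum_{n\notin P}\|u_n\|<\infty$. Then the finite sums
\[
\sum_{n\in P}b_nu_n,\qquad b_n\in\bC,\quad |b_n|\le1,
\]
are dense in $A(K)$.
\end{prop}

\begin{proof}
These sums form a convex set. If $g\in A(K)$ is not in its closure, the Hahn--Banach and Riesz theorems give a complex measure $\nu$ on $K$ with
\[
\sum_{n\in P}\Bigl|\int u_n\,d\nu\Bigr|<\Re\int g\,d\nu .
\]
Hence $\int g\,d\nu\neq0$, and the sum of $|\int u_n\,d\nu|$ over all $n$ is finite. The function
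\[
G(w)=\sum_ne^{-\lambda_nw}\int u_n\,d\nu
\]
is therefore holomorphic for $\Re w>0$. For $\Re w>\frac12$ it equals $\int L(s+w)\,d\nu(s)$.

Write $L'(s)=h(s)+\sum_{\rho\le1}c_\rho/(s-\rho)$, where $h$ is holomorphic for $\Re s>\frac12$, the sum is finite and $c_1\neq0$. Consider the Cauchy transform
\[
C(w)=\int\frac{d\nu(s)}{w+s-1}\qquad(w\notin D),
\]
where $D$ is a closed rectangle with $1-K\subset D\subset\{0<\Re w<\frac12\}$. Differentiating $G$, we get
\begin{equation}\label{cont}
c_1C(w)=G'(w)-\int h(s+w)\,d\nu(s)-\sum_{\rho<1}c_\rho\,C(w+1-\rho)\qquad(\Re w>\tfrac12).
\end{equation}
The first two terms on the right are holomorphic for $\Re w>0$. The last involves $C$ only at points lying at least a fixed distance $\delta>0$ to the right of $w$. So, in finitely many steps of width $\delta$, \eqref{cont} continues $C$ holomorphically from $\Re w>\frac12$ to $\Re w>0$. The continuation agrees with $C$ on the connected set $\{\Re w>0\}\setminus D$. Thus $C$ extends to an entire function. It tends to $0$ at infinity, so it vanishes by Liouville's theorem.

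For large $|w|$ we have $C(w)=\sum_{k\ge0}w^{-k-1}\int(1-s)^k\,d\nu(s)$. Hence $\nu$ annihilates all polynomials. These are dense in $A(K)$ by Mergelyan's theorem, so $\int g\,d\nu=0$, a contradiction.
\end{proof}

We also need a weak form of the standard mean value inequality (compare \cite{MV}).

\begin{lem}\label{mv}
If $\sum|c_n|<\infty$ and $T>0$, then
\[
\avT\Bigl|\sum_nc_ne^{-i\lambda_n\tau}\Bigr|^2d\tau\ll\sum_n|c_n|^2\,\#\{m:|\lambda_m-\lambda_n|\le1/T\}.
\]
\end{lem}

\begin{proof}
The weight $\bigl(\frac{2T}{\tau}\sin\frac{\tau}{2T}\bigr)^2$ exceeds $\frac12$ on $[T,2T]$, and its Fourier transform at $\lambda$ is $2\pi T\max(0,1-T|\lambda|)$. Insert the weight, extend the integral to $\bR$, expand the square, and use $2|c_mc_n|\le|c_m|^2+|c_n|^2$.
\end{proof}

\section{The logarithm of the Selberg zeta function}

From now on $\Gamma$ is as in Theorem \ref{main}, and $K\subset\{\frac56<\Re s<1\}$ is compact with connected complement. Fix $\eta>0$ and a closed rectangle $R\subset\{\frac56+2\eta\le\Re s<1\}$ containing $K$ in its interior. Implied constants may depend on $\Gamma,K,R,\eta$. By Cauchy's formula,
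\begin{equation}\label{cauchy}
\|h\|\ll\int_{\partial R}|h(s)|\,|ds|\qquad\text{for $h$ holomorphic near $R$.}
\end{equation}

Let $L=-\log Z_\Gamma$. By (Z2), it continues holomorphically from $\Re s>1$ to the half-plane $\Re s>\frac12$ slit along $(\frac12,1]$. The traces in $\Gamma$ are integers, and an element of trace $n\ge3$ has norm
\[
e^{\lambda_n}=\xi_n^2\asymp n^2,\qquad\text{where }\xi_n=\tfrac12\bigl(n+\sqrt{n^2-4}\bigr).
\]
Expanding the Euler product, we obtain for $\Re s>1$
\begin{equation}\label{series}
L(s)=\sum_{n\ge3}u_n(s),\qquad u_n(s)=a_ne^{-\lambda_ns},\qquad
a_n=\frac1{1-e^{-\lambda_n}}\sum_{\substack{\gamma\in\Prim(\Gamma),\ k\ge1\\ \tr\gamma^k=n}}\frac1k .
\end{equation}
We first bound $L$ near the critical line. Put $\alpha=\frac12+\eta$.

\begin{lem}\label{growth}
We have $L(z)\ll|z|^3$ for $\alpha\le\Re z\le2$, $|\Im z|\ge1$, and
\[
\int_{|v|\ge1}|L(\alpha+iv)|\,|v|^{-2-\eta}\,dv<\infty .
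\]
\end{lem}

\begin{proof}
Let $z=\sigma+iv$ with $\alpha\le\sigma\le2$ and $|v|\ge1$, and put $\kappa=2+\eta/2$. Let $\rho$ run over the non-zero zeros and poles of $Z_\Gamma$, with multiplicity. By (Z1) and Hadamard's theorem,
\[
L'(z)=O(|z|)+\sum_\rho\pm\frac{z^2}{\rho^2(z-\rho)},\qquad\sum_\rho|\rho|^{-\kappa}<\infty .
\]
By (Z2), $|z-\rho|\gg1+|v-\Im\rho|$. In particular $|\rho|\ll|z||z-\rho|$, so $L'(z)\ll|z|^3$.

For $V\ge2$, integrate the modulus of the term indexed by $\rho$ over $1\le|v|\le V$. The result is $O((V/|\rho|)^2\log V)$ if $|\rho|\le4V$, and $O((V/|\rho|)^3)$ otherwise. Both are $O((V/|\rho|)^\kappa\log V)$, so
\[
\int_{1\le|v|\le V}|L'(\sigma+iv)|\,dv\ll V^\kappa\log V
\]
uniformly in $\sigma$. As $L$ is bounded on $\Re z=2$, integration in $\sigma$ transfers both estimates from $L'$ to $L$. Summing over dyadic ranges of $|v|$ finishes the proof.
\end{proof}

It follows that $L$ is close on average to a smoothed version of its series. Put
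\[
L^*_T(s)=\sum_{n\ge3}w_nu_n(s),\qquad w_n=\frac1{1+e^{\lambda_n}/T^3}.
\]
This series converges absolutely for $\Re s>0$.

\begin{lem}\label{smooth}
For large $T$, uniformly in $s\in R$,
\[
\avT|L(s+i\tau)-L^*_T(s+i\tau)|\,d\tau\ll T^{-2\eta}.
\]
\end{lem}

\begin{proof}
Write $s'=s+i\tau$. The Mellin formula $\frac1{1+y}=\frac1{2i}\int_{\Re w=c}\frac{y^{-w}}{\sin\pi w}\,dw$, valid for $y>0$ and $0<c<1$, gives
\[
L_T^*(s')=\frac1{2i}\int_{\Re z=3/2}L(z)\,\frac{T^{3(z-s')}}{\sin\pi(z-s')}\,dz .
\]
By the first bound of Lemma \ref{growth}, we may move the contour to the polygonal path through $\alpha-i\infty$, $\alpha-i$, $\frac32-i$, $\frac32+i$, $\alpha+i$, $\alpha+i\infty$. The only pole crossed is $z=s'$, and it contributes $L(s')$. On the two infinite sides, $-\frac12<\Re(z-s')\le-\frac13-\eta$. Hence
\[
|L^*_T(s')-L(s')|\ll T^3e^{-T}+T^{-1-3\eta}\int_{|v|\ge1}|L(\alpha+iv)|\,e^{-|v-\tau|}\,dv,
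\]
where the first term accounts for the three bounded sides. The mean of $e^{-|v-\tau|}$ over $\tau\in[T,2T]$ is at most $2/T$, and at most $e^{-|v|/2}$ when $|v|>4T$. So it is always $O(T^{1+\eta}|v|^{-2-\eta})$, and Lemma \ref{growth} gives the result.
\end{proof}

Next we bound the individual terms. The estimate is that of \cite[Lemma 3.1]{H1}; here is a direct proof.

\begin{lem}\label{mult}
We have $a_n\ll n^{1+\eta}$. Consequently
\begin{equation}\label{term}
|u_n(s)|\ll n^{-2/3-\eta}\qquad(\Re s\ge\tfrac56+2\eta).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{series}, $a_n$ is at most twice the number of conjugacy classes of trace $n$. Removing small neighbourhoods of the cusps, if there are any, leaves a compact part of $\Gamma\backslash H$. These neighbourhoods lift to disjoint open horodiscs, and no horodisc contains a complete geodesic. So every hyperbolic class contains an element $\gamma$ whose axis meets a fixed compact subset of $H$. This element moves $i$ by a distance $l\le\log N(\gamma)+O(1)$. The squares of its entries add up to $2\cosh l$, so the entries are $O(n)$ when $\tr\gamma=n$.

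It remains to count such matrices. Every element of $\Gamma$ has the form \eqref{quat} with $q_j=x_j/d$, where $x_j\in\bZ$ and $d\ge1$ is a fixed integer. For subgroups of $\sz$, take $a=b=1$ and $d=2$. The trace fixes $x_0=dn/2$, and there are $O(n)$ choices for $x_3$. The determinant condition reads
\[
(ax_1)^2+ab\,x_2^2=m,\qquad m=a(x_0^2-d^2+ab\,x_3^2),
\]
and $0<m\ll n^2$. Thus $ax_1+x_2\sqrt{-ab}$ generates an ideal of norm $m$ in $\bQ(\sqrt{-ab})$. The number of such ideals is at most the number of divisors of $m$, and each has at most six generators. This leaves $O(n^\eta)$ choices for $(x_1,x_2)$.
\end{proof}

\section{Proof of universality}

\subsection{Independent frequencies}

The numbers $\xi_n$, $n\ge3$, are exactly the units greater than $1$ and of norm $1$ in real quadratic fields. Those in a given field are the powers of the least one. Let $\cP$ be the set of $n$ for which $\xi_n$ is the least in its field. This set plays the role of the primes, and the letter $p$ will always denote an element of it. For every $n\ge3$ we have $\lambda_n=k\lambda_p$ with unique $p\le n$ and $k\ge1$.

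\begin{lem}\label{indep}
The $\lambda_p$ are linearly independent over $\bQ$, and $\sum_{n\notin\cP}\|u_n\|<\infty$.
\end{lem}

\begin{proof}
Suppose that a finite product $\prod\xi_p^{k_p}$ with $k_p\in\bZ$ equals $1$, and let $E$ be the field generated by the $\xi_p$ occurring in it. Fix one of them and put $F=\bQ(\xi_p)$. For $p'\neq p$, the minimal polynomial of $\xi_{p'}$ over $F$ is $X^2-p'X+1$, so its norm from $E$ to $F$ is $1$. Taking the norm of the relation gives $\xi_p^{k_p[E:F]}=1$, whence $k_p=0$. For the second assertion, \eqref{term} gives
\[
\sum_{n\notin\cP}\|u_n\|\ll\sum_p\sum_{k\ge2}\xi_p^{-2k/3}\ll\sum_p p^{-4/3}<\infty.\qedhere
\]
\end{proof}

\subsection{Partial sums}

Put $L_N=\sum_{n\le N}u_n$.

\begin{lem}\label{partial}
We have $\displaystyle\limsup_{T\to\infty}\avT\|L(\cdot+i\tau)-L_N(\cdot+i\tau)\|\,d\tau\ll N^{-\eta}$.
\end{lem}

\begin{proof}
By \eqref{cauchy} and Lemma \ref{smooth}, it suffices to bound the mean modulus at $s+i\tau$, uniformly in $s\in R$, of
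\[
L_T^*-L_N=\sum_{n\le N}(w_n-1)u_n+\sum_{n>N}w_nu_n .
\]
The first sum tends to $0$ uniformly as $T\to\infty$. For the second, let $T\ge1$. Since $n=2\cosh(\lambda_n/2)$, the inequality $|\lambda_m-\lambda_n|\le1/T$ implies $|m-n|\le n/T$. Also $w_n\le1$ and $w_n^2\le w_n^{1/3}\ll Tn^{-2/3}$. By Lemma \ref{mv} and \eqref{term}, the mean square of the second sum is therefore
\[
\ll\sum_{n>N}w_n^2\Bigl(1+\frac nT\Bigr)|u_n(s)|^2\ll\sum_{n>N}n^{1/3}\,n^{-4/3-2\eta}\ll N^{-2\eta}.
\]
Now apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{end}

By Mergelyan's theorem we may assume that $f$ is a polynomial without zeros on $K$. Each of its zeros can be joined to infinity outside $K$, so $f=e^{-g}$ for some $g\in A(K)$. Since $Z_\Gamma=e^{-L}$, it is enough to show, for each $\eps>0$, that $\|L(\cdot+i\tau)-g\|<6\eps$ on a set of $\tau$ of positive lower density.

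If $X_p$ are independent random variables with mean $0$ and $|X_p|\le2$, then \eqref{cauchy}, orthogonality and \eqref{term} give
\[
\bE\Bigl\|\sum_{Q<p\le N}X_pu_p\Bigr\|\ll\Bigl(\sum_{n>Q}n^{-4/3}\Bigr)^{1/2}.
\]
By this and Lemma \ref{indep}, we can fix $Q$ so that, for all such $X_p$ and all $N$,
\begin{equation}\label{Q}
\bE\Bigl\|\sum_{Q<p\le N}X_pu_p\Bigr\|<\eps,\qquad\sum_{n>Q,\ n\notin\cP}\|u_n\|<\eps .
\end{equation}
By (Z2) and Lemma \ref{indep}, Proposition \ref{dense} applies to $L$ with $P=\{p>Q\}$. It gives $M>Q$ and numbers $|b_p|\le1$ with
\[
\Bigl\|g-\sum_{n\le Q}u_n-\sum_{Q<p\le M}b_pu_p\Bigr\|<\eps .
\]
Each $b_p$ is the midpoint of two points of the unit circle. Let $\theta_p$ be one of the two, chosen by independent fair coins. By \eqref{Q} with $X_p=\theta_p-b_p$, some outcome satisfies $\|\sum_{Q<p\le M}(\theta_p-b_p)u_p\|<\eps$. Fix these $\theta_p$.

Now let the $\omega_p$ be independent and uniform on the unit circle, and put $\omega_n=\omega_p^k$ when $\lambda_n=k\lambda_p$. For $N>M$ consider the two events
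\begin{equation}\label{events}
\Bigl\|g-\sum_{n\le Q}\omega_nu_n-\sum_{Q<p\le M}\omega_pu_p\Bigr\|<2\eps,
\qquad
\Bigl\|\sum_{M<p\le N}\omega_pu_p\Bigr\|<2\eps .
\end{equation}
The first is an open condition on $(\omega_p)_{p\le M}$. It holds when $\omega_p=1$ for $p\le Q$ and $\omega_p=\theta_p$ for $Q<p\le M$. So it has a probability $c>0$, which does not depend on $N$. The second is independent of the first, and has probability at least $\frac12$ by \eqref{Q} and Markov's inequality. Thus \eqref{events} defines an open set of measure at least $c/2$ in the torus with coordinates $(\omega_p)_{p\le N}$. On this set $\|g-\sum_{n\le N}\omega_nu_n\|<5\eps$, by the second part of \eqref{Q}.

By Lemma \ref{indep} and the Kronecker--Weyl theorem, the curve $\omega_p=e^{-i\lambda_p\tau}$ is equidistributed in this torus. Along the curve, $\sum_{n\le N}\omega_nu_n=L_N(\cdot+i\tau)$. Hence, for every $N>M$,
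\[
\liminf_{T\to\infty}\frac1T\,\mu\{\tau\in[T,2T]:\|L_N(\cdot+i\tau)-g\|<5\eps\}\ge\frac c2 .
\]
By Lemma \ref{partial} and Markov's inequality, we can choose $N$ so large that
\[
\limsup_{T\to\infty}\frac1T\,\mu\{\tau\in[T,2T]:\|L(\cdot+i\tau)-L_N(\cdot+i\tau)\|\ge\eps\}\le\frac c4 .
\]
As $[T,2T]$ is half of $[0,2T]$, the set of $\tau$ with $\|L(\cdot+i\tau)-g\|<6\eps$ has lower density at least $c/8$. \qed

\section{Joint universality}

For a character $\chi$ of a finite quotient of $\Gamma/\{\pm1\}$, define $Z_\Gamma(s,\chi)$ by replacing $1/k$ with $\chi(\gamma^k)/k$ in \eqref{series}. In this section only, we use two more classical facts.
\begin{itemize}
\item[(Z3)] If $\chi$ is irreducible and non-trivial, then $Z_\Gamma(s,\chi)$ is holomorphic in $\Re s>\frac12$ and has finitely many zeros there, all in the open interval $(\frac12,1)$ \cite{He,Fi}.
\item[(Z4)] If $\Gamma'\subset\Gamma$ has finite index, then $Z_{\Gamma'}(s)=Z_\Gamma(s,\chi)$, where $\chi$ is the permutation character of $\Gamma$ on $\Gamma/\Gamma'$ \cite{VZ}.
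\end{itemize}

\subsection{Proof of Theorem \ref{joint}}

Let $u_n^{(j)}$ be the terms of \eqref{series} for $\Gamma_j$, and put $S_j=\{n\ge3:n\equiv\pm t_j\bmod q\}$. By \eqref{cond}, the sets $S_j$ are disjoint, and $u_n^{(i)}=0$ for $n\in S_j$ and $i<j$.

On the image of $\Gamma_j$ in $\mathrm{SL}_2(\bZ/q\bZ)/\{\pm1\}$, the indicator of the condition $\tr\gamma\equiv\pm t_j$ is a non-zero class function. Expand it in irreducible characters as $\sum_\chi c_\chi\chi$. The coefficient of the trivial character is the mean of the indicator, so it is positive. Since
\[
\sum_{n\in S_j}u_n^{(j)}(s)=-\sum_\chi c_\chi\log Z_{\Gamma_j}(s,\chi),
\]
(Z2), (Z3) and Lemma \ref{indep} show that Proposition \ref{dense} applies to this series, with $P=\{p\in S_j:p>Q\}$ for any $Q$.

Put $u_n=(u_n^{(1)},\dots,u_n^{(r)})$. The finite sums $\sum_{p>Q}b_pu_p$ with $|b_p|\le1$ are then dense in $\prod_jA(K_j)$. Indeed, for $j=1,\dots,r$ in turn, choose the $b_p$ with $p\in S_j$ to approximate what remains of the $j$th component of the target. This does not change the earlier components. Give the product the sum of the norms, and take $R$ to contain every $K_j$ in its interior. Then \eqref{Q} and Lemma \ref{partial} follow componentwise, and \S\ref{end} applies unchanged. \qed

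\subsection{The condition on traces}\label{example}

The proof of \cite[Lemma 5.1]{H2} passes from a congruence between traces to an equality. Quadratic reciprocity can obstruct this step. The example below is an elementary instance of a phenomenon familiar from genus theory and from \cite{LL}.

On the group of matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\sz$ with $a\equiv d\equiv1$ and $c\equiv0\pmod5$, both $b$ and $c/5$ are homomorphisms to $\bZ/5\bZ$. For each sign, the conditions
\begin{equation}\label{pm}
a\equiv d\equiv1\pmod5,\qquad c\equiv\pm5b\pmod{25}
\end{equation}
therefore define a congruence subgroup. Adjoin $-1$ and call the result $\Gamma_\pm$.

\begin{prop}
We have $3\in\Tr\Gamma_-\setminus\Tr\Gamma_+$, but the conclusion of Theorem \ref{joint} fails for $(\Gamma_1,\Gamma_2)=(\Gamma_+,\Gamma_-)$.
\end{prop}

\begin{proof}
The matrix $-\left(\begin{smallmatrix}1&1\\-5&-4\end{smallmatrix}\right)\in\Gamma_-$ has trace $3$. An element of trace $3$ in $\Gamma_+$ would be the negative of a matrix satisfying \eqref{pm} with the plus sign and with $a+d=-3$. Then $25$ divides $(a-1)(d-1)=bc+5$, so $b^2\equiv-1\pmod5$. But $b$ divides the odd number $-bc=a^2+3a+1$, so $5$ is a square modulo each prime factor of $b$. Quadratic reciprocity gives $b\equiv\pm1\pmod5$, a contradiction.

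Let $u_n^\pm$ be the terms of \eqref{series} for $\Gamma_\pm$. We claim that $u_n^+=u_n^-$ unless $\xi_n\in\bQ(\sqrt5)$. By (Z4), we must compare the two sums $\sum_\gamma\chi_\pm(\gamma)/k(\gamma)$. Here $\gamma$ runs over the classes of trace $n$ in $\sz$, each being the $k(\gamma)$th power of a primitive class, and $\chi_\pm$ is the permutation character on $\sz/\Gamma_\pm$.

If $\xi_n\notin\bQ(\sqrt5)$, Dirichlet's theorem gives a prime $\ell\equiv\pm2\pmod5$ modulo which $X^2-nX+1$ has distinct roots $\beta,\beta'$. For $\gamma$ of trace $n$, the lattice $\{v\in\bZ^2:\gamma v\equiv\beta v\bmod\ell\}$ equals $h\bZ^2$ with $\det h=\ell$. It is stable under the centralizer of $\gamma$ in $\sz$. So $\gamma\mapsto h^{-1}\gamma h$ is a well-defined map on the classes of trace $n$, and it does not decrease $k(\gamma)$. The same construction with $\beta'$ inverts it, because the two steps lead to the lattice $\ell\bZ^2$. The map is thus a bijection preserving $k(\gamma)$.

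Modulo $25$, the matrix $h$ is $\operatorname{diag}(\ell,1)$ times a matrix of determinant $1$. Conjugation by $\operatorname{diag}(\ell,1)$ exchanges the signs in \eqref{pm}, since $\ell^2\equiv-1\pmod5$. Hence $\chi_+(h^{-1}\gamma h)=\chi_-(\gamma)$, and the claim follows.

The remaining $\xi_n$ are the powers of $\xi_3$. By \eqref{term}, $\sum_n|u_n^+(s)-u_n^-(s)|$ is bounded in $\Re s\ge\frac56+2\eta$. So $|Z_{\Gamma_+}|\le B|Z_{\Gamma_-}|$ there for some constant $B>0$, and the pair of constants $(2B,1)$ cannot be approximated.
\end{proof}

\end{document}
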